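\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand*\Z{\mathbb{Z}}
\newcommand*\R{\mathbb{R}}
\newcommand*\E{\mathbb{E}}
\newcommand*\DD{\mathcal{D}}
\newcommand*\uu{\mathbf{u}}
\newcommand*\win{\mathbf{s}}
\newcommand*\eqdef{\coloneqq}
\DeclarePairedDelimiter\abs\lvert\rvert

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{The balance constant of the $d$-Bonacci word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(d)$ be the least integer $C$ such that the $d$-Bonacci word is $C$-balanced.
We prove that $C(d)$ is asymptotic to $d/3$, and we find the asymptotic balance constant and discrepancy of every letter.
We also show that $C(d)\leq d-1$ for all $d\geq2$, which settles a problem of Richomme, Saari and Zamboni.
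\end{abstract}

\maketitle

\section{Introduction}

Balanced words go back to M.~Morse and G.~Hedlund~\cite{MH}.
An infinite word is \emph{$C$-balanced} if, in any two of its factors of equal length,
the numbers of occurrences of each letter differ by at most $C$.
Sturmian words are $1$-balanced, whereas their analogues on larger alphabets, the Arnoux--Rauzy words,
need not be $C$-balanced for any $C$, as J.~Cassaigne, S.~Ferenczi and L.~Zamboni~\cite{CFZ} discovered.
The basic Arnoux--Rauzy word on $d$ letters is the \emph{$d$-Bonacci word}, the fixed point of the substitution
\begin{equation}\label{eq:phi}
 \varphi\colon\quad 0\mapsto01,\quad 1\mapsto02,\quad\dots,\quad (d-2)\mapsto0(d-1),\quad (d-1)\mapsto0.
\end{equation}
By a theorem of B.~Adamczewski~\cite{A}, it is $C$-balanced for some $C$.
We write $C(d)$ for the least such constant.

The Fibonacci word is Sturmian, so $C(2)=1$.
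G.~Richomme, K.~Saari and L.~Zamboni~\cite{RSZ} proved that $C(3)=2$.
They asked whether $C(d)\leq d-1$ for every $d$ \cite[Open problem~3]{RSZ},
a bound that had been stated without proof by A.~Glen and J.~Justin~\cite{GJ}.
K.~B\v rinda, E.~Pelantov\'a and O.~Turek~\cite{BPT} took up the problem of determining $C(d)$ in general.
They obtained
\[
 C(d)\leq\lfloor\kappa_0d\rfloor+12,\qquad\text{where }\kappa_0\approx0.58,
\]
and, with a computer, $C(4)=C(5)=3$ and $C(d)\leq\lceil\frac{d+1}2\rceil$ for $d\leq12$.
This answers the question of~\cite{RSZ} for $d\leq12$ and for $d\geq29$.
To our knowledge these estimates have not been improved (they are the ones used by A.~C.~Lai and P.~Loreti~\cite{LL}),
and no lower bound better than $C(d)\geq3$ was known.

We determine the growth of $C(d)$:

\begin{theorem}\label{thm:main}
For all $d\geq2$ we have
\[
 \frac d3-1\leq C(d)\leq\frac d3+O(d^{6/7}).
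\]
In particular, $C(d)/d\to1/3$ as $d\to\infty$.
\end{theorem}

All implied constants in this paper are absolute.
The upper bound comes from a statement about the balance constants $C_a(d)$ of the individual letters:

\begin{theorem}\label{thm:letter}
Let $d\geq2$ and $a\in\{0,1,\dots,d-1\}$. Then
\[
 C_a(d)=\bigl(1-2^{-a-1}\bigr)\frac d3+O(d^{6/7}).
\]
\end{theorem}

The upper bounds of~\cite{BPT} rest on the inequality $C_a(d)\leq2\Delta_a(d)$,
where $\Delta_a(d)$ is the discrepancy of the letter $a$ (see \S\,\ref{sect:word}).
The next theorem shows that this inequality loses a factor $3/2$ in the limit:

\begin{theorem}\label{thm:disc}
Let $d\geq2$ and $a\in\{0,1,\dots,d-1\}$. Then
\[
 \Delta_a(d)=\bigl(1-2^{-a-1}\bigr)\frac d4+O(d^{1/2}).
\]
\end{theorem}

Finally, we close the question of Richomme, Saari and Zamboni; the new cases are $13\leq d\leq28$.

\begin{theorem}\label{thm:RSZ}
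For every $d\geq2$, the $d$-Bonacci word is $(d-1)$-balanced.
\end{theorem}

The proofs encode a pair of factors by a sequence of carries in $d$-Bonacci numeration.
The partial sums of the carries solve a discrete heat equation with a bounded source, and we have to bound the gradient of the solution.
Real solutions can have gradient about $d/2$, and they govern the discrepancy.
The balance is governed by the integer solutions that start from zero, and these get stuck at gradient about $d/3$.

Section~\ref{sect:pre} fixes the notation, Section~\ref{sect:proofs} contains the proofs,
and Section~\ref{sect:problems} lists some questions that remain.

\section{Preliminaries}\label{sect:pre}

\subsection{The \texorpdfstring{$d$}{d}-Bonacci word}\label{sect:word}

Let $\uu$ be the fixed point of~\eqref{eq:phi}.
For a finite word $v$, we write $\abs v$ for its length, $\abs v_a$ for the number of letters $a$ in it,
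and $\Psi(v)\eqdef(\abs v_0,\dots,\abs v_{d-1})$ for its \emph{Parikh vector}.
For $x\in\R^d$ we put $\Sigma(x)\eqdef x_0+\dots+x_{d-1}$.
Then $\Psi(\varphi(v))=M\Psi(v)$, where
\[
 Mx\eqdef\bigl(\Sigma(x),x_0,x_1,\dots,x_{d-2}\bigr).
\]
The characteristic polynomial of $M$ is $X^d-X^{d-1}-\dots-X-1$.
It is irreducible, one of its roots $\beta$ lies in $(1.6,2)$, and the others have modulus less than $1$; see A.~Brauer~\cite{B}.
Note that $2-\beta=\beta^{-d}$.
A right eigenvector for $\beta$ is $(\beta^{-1},\dots,\beta^{-d})$; its entries add up to $1$ and they are the frequencies of the letters.
A left eigenvector $\ell$ is given by $\ell_a\eqdef\beta^{-1}+\dots+\beta^{-(d-a)}$, so that $1/\beta\leq\ell_a\leq\ell_0=1$.

The \emph{balance constant} and the \emph{discrepancy} of the letter $a$ are
\begin{align*}
 C_a(d)&\eqdef\max\bigl\{\abs v_a-\abs w_a: v,w\text{ factors of }\uu,\ \abs v=\abs w\bigr\},\\
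 \Delta_a(d)&\eqdef\sup\bigl\{\delta_a(\Psi(v))-\delta_a(\Psi(w)): v,w\text{ prefixes of }\uu\bigr\},
\end{align*}
where $\delta_a(x)\eqdef x_a-\beta^{-a-1}\Sigma(x)$. Thus $C(d)=\max_aC_a(d)$.

Let $e_0\eqdef\Psi(0)$.
We use the following consequence \cite[Lemma~2.2]{BPT} of the numeration of J.-M.~Dumont and A.~Thomas~\cite{DT}:
\emph{the Parikh vectors of the prefixes of $\uu$ are exactly the finite sums $\sum_{n\geq0}\varepsilon_nM^ne_0$ with $\varepsilon_n\in\{0,1\}$.}
Hence the set
\[
 \DD\eqdef\bigl\{\Psi(v_1)+\Psi(v_2)-\Psi(v_3)-\Psi(v_4): v_1,\dots,v_4\text{ prefixes of }\uu\bigr\}
\]
consists of the finite sums $\sum_{n\geq0}c_nM^ne_0$ with $c_n\in\{-2,-1,0,1,2\}$.

\subsection{Carry sequences}

The \emph{digits} of a real sequence $s=(s_n)_{n\in\Z}$ are the numbers
\[
 c_n\eqdef s_n-s_{n+1}-s_{n+2}-\dots-s_{n+d}.
\]
We call $s$ a \emph{carry sequence} if $\abs{c_n}\leq2$ for all $n\in\Z$.
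It is \emph{terminating} if its terms are integers and $s_n=0$ for all large $n$.
The \emph{windows} $\win_n\eqdef(s_n,\dots,s_{n+d-1})$ satisfy
\begin{equation}\label{eq:window}
 \win_n=M\win_{n+1}+c_ne_0.
\end{equation}
We put $\|s\|\eqdef\sup_{n\in\Z}\abs{s_n}$. A terminating carry sequence may be unbounded as $n\to-\infty$.

\subsection{The heat equation}\label{sect:heat}

Given a carry sequence $s$, choose $U$ with $s_n=U_{n-1}-U_n$; if $s$ is terminating, take $U_n\eqdef\sum_{i>n}s_i$. Then
\begin{equation}\label{eq:U}
 c_n=U_{n-1}-2U_n+U_{n+d}.
\end{equation}
(Writing a signed sequence as a sequence of first differences is also how T.~Hejda \cite[Lemma~1]{H}
relates symmetric $\beta$-expansions to expansions with digits $0,1$.)
We unfold $U$ to the lattice $\Lambda\eqdef\{(t,k)\in\Z^2:t\equiv k\bmod2\}$ by setting
\[
 W(t,k)\eqdef U_{((d-1)t+(d+1)k)/2}.
\]
The \emph{successors} of $(t,k)$ are $(t+1,k-1)$ and $(t+1,k+1)$; passing to them changes the index of $U$ by $-1$ and by $d$. Therefore
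\begin{gather}
 \abs{W(t+1,k-1)+W(t+1,k+1)-2W(t,k)}\leq2,\label{eq:heat}\\
 W(t+d+1,\,k-(d-1))=W(t,k).\label{eq:period}
\end{gather}
We write
\[
 G(s)\eqdef\tfrac12\sup_{(t,k)\in\Lambda}\abs{W(t,k+2)-W(t,k)}
\]
for the largest gradient of $W$; it is finite when $s$ is bounded.
By~\eqref{eq:U} we have $2s_n=c_n+U_{n-1}-U_{n+d}$, whence
\begin{equation}\label{eq:sG}
 \|s\|\leq G(s)+1.
\end{equation}

\section{Proofs}\label{sect:proofs}

Lemmas~\ref{lem:carry} and~\ref{lem:short} translate the problem into the language of carry sequences.
Lemmas~\ref{lem:reach} and~\ref{lem:tall} construct the sequences that give the lower bounds.
Lemma~\ref{lem:real} bounds the gradient of real solutions; Theorems~\ref{thm:RSZ} and~\ref{thm:disc} are proved right after it.
Integrality is exploited in Lemmas~\ref{lem:climb}--\ref{lem:third}, and the section ends with the proofs of Theorems~\ref{thm:letter} and~\ref{thm:main}.

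\begin{lemma}\label{lem:carry}
\leavevmode
\begin{enumerate}
\item The set $\DD$ consists of the windows $\win_0$ of the terminating carry sequences.
For a given $\win_0\in\DD$, the digits $c_n\in\{-2,\dots,2\}$ with $n<0$ can be chosen freely.
\item We have $C_a(d)=\max\{\abs{x_a}:x\in\DD,\ \Sigma(x)=0\}$.
\item For every carry sequence $s$ and every letter $a$,
\[
 \abs[\big]{s_a-2^{-a-1}\Sigma(\win_0)}\leq\bigl(1-2^{-a-1}\bigr)\max_{d\leq n<2d}\abs{s_n}+2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integer digits that vanish for large $n$ determine a unique sequence $s$ that vanishes for large $n$,
and \eqref{eq:window} gives $\win_0=\sum_{n\geq0}c_nM^ne_0$.

(2) The Parikh vector of a factor is a difference of Parikh vectors of two prefixes, so $\Psi(v)-\Psi(w)\in\DD$ for all factors $v,w$.
Conversely, let $x=\Psi(v_1)+\Psi(v_2)-\Psi(v_3)-\Psi(v_4)$ satisfy $\Sigma(x)=0$, that is, $\abs{v_1}-\abs{v_3}=\abs{v_4}-\abs{v_2}$.
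After exchanging $v_1$ with $v_2$ and $v_3$ with $v_4$ if necessary, this number is non-negative.
Then $v_1=v_3v$ and $v_4=v_2w$ with $\abs v=\abs w$, and $x=\Psi(v)-\Psi(w)$.

(3) Put $L_n\eqdef\Sigma(\win_n)$. From $s_n=L_{n+1}+c_n$ and $L_n=L_{n+1}+s_n-s_{n+d}$ we get $L_{n+1}=\frac12(L_n+s_{n+d}-c_n)$. Hence
\[
 s_a=L_{a+1}+c_a=2^{-a-1}L_0+\sum_{n=0}^a2^{n-a-1}s_{n+d}+\frac{c_a}2-\sum_{n=0}^{a-1}2^{n-a-1}c_n,
\]
and each of the last two terms has modulus at most $1$.
\end{proof}

\begin{lemma}\label{lem:short}
If $y$ is a factor of $\uu$ with $\abs y\leq2^{d-1}$, then $\abs[\big]{\abs y_a-2^{-a-1}\abs y}\leq5$ for every letter $a$.
\end{lemma}

\begin{proof}
The word $\uu$ is a concatenation of blocks $\varphi^{a+1}(b)$, where $b$ is a letter.
Each block contains the letter $a$ exactly once, since $\abs{\varphi^{a+1}(b)}_a=\abs{\varphi(b)}_0=1$.
Its length lies between $\abs{\varphi^a(0)}=2^a$ and $2^{a+1}$.
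Let $\varphi^{a+1}(w)$ be the part of an occurrence of $y$ formed by complete blocks. Then
\[
 \abs w\leq\abs y_a\leq\abs w+2
 \qquad\text{and}\qquad
 2^a\abs w\leq\abs y\leq2^{a+1}(\abs w+2).
\]
For $a=d-1$, this shows that a factor of length at most $2^{d-1}$ contains the letter $d-1$ at most three times.
For general $a$, we apply this fact to the factors $\varphi^i(w)$ with $0\leq i\leq a$ and obtain $\abs{\varphi^{i+1}(w)}\geq2\abs{\varphi^i(w)}-3$.
Thus $\abs y\geq2^{a+1}(\abs w-3)$, and the claim follows.
\end{proof}

We turn to the lower bound. Let $d\geq4$.
A \emph{profile} is an integer sequence $(p_n)_{n\in\Z}$ of period $d-1$, with sum zero over a period,
such that $\abs{p_n-p_{n+1}}\leq2$ for all $n$.
A \emph{move} transfers one unit between two adjacent entries, in all periods at once.
A profile is \emph{reachable} if it can be obtained from the zero profile by moves in such a way that all intermediate sequences are profiles.

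\begin{lemma}\label{lem:reach}
If $p$ is a reachable profile, then $\pm(p_h,p_{h+1},\dots,p_{h+d-1})\in\DD$ for all $h\in\Z$.
\end{lemma}

\begin{proof}
Let $0=p^{(0)},p^{(1)},\dots,p^{(R)}=p$ be profiles, each obtained from the previous one by a move.
There are integer sequences $V^{(i)}$ of period $d-1$ such that $V^{(0)}=0$ and $p^{(i)}_n=V^{(i)}_{n-1}-V^{(i)}_n$,
and such that $V^{(i)}$ differs from $V^{(i-1)}$ on a single residue class modulo $d-1$.
Cut $\Z$ into consecutive intervals $I_R<\dots<I_1<I_0$, each with at least $d+2$ elements, and put $U_n\eqdef V^{(i)}_n$ for $n\in I_i$.

The indices $n-1$, $n$, $n+d$ lie in two consecutive intervals, and they are pairwise incongruent modulo $d-1$.
So at most one of them is in the class where the two corresponding sequences differ,
and $U$ agrees with one and the same $V^{(i)}$ at all three. Consequently,
\[
 U_{n-1}-2U_n+U_{n+d}=V^{(i)}_{n-1}-2V^{(i)}_n+V^{(i)}_{n+1}=p^{(i)}_n-p^{(i)}_{n+1}\in[-2,2].
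\]
By~\eqref{eq:U}, $s_n\eqdef U_{n-1}-U_n$ defines a terminating carry sequence, and $s_n=p_n$ for all sufficiently negative $n$.
Apply Lemma~\ref{lem:carry}(1) to the shifts of $s$ and $-s$.
\end{proof}

The procedure in the next proof is a variant of chip-firing on a line~\cite{ALSSTW}, the entries of the profile being the positions of the chips.

\begin{lemma}\label{lem:tall}
There is a reachable profile $p$ that has a zero entry and satisfies $\max_n\abs{p_n}\geq d/3-1$.
\end{lemma}

\begin{proof}
We work with profiles whose period can be written as
\[
 (b_1,\dots,b_l\mid A,A-2,\dots,-B+2,-B),
\]
where $b_1\leq\dots\leq b_l$ and where $A,B\geq0$ are even.
We start from $(0,\dots,0\mid0)$ and apply the following rules for as long as possible.
\begin{enumerate}
\item[(i)] If $b_l=A+2$ or $b_1=-B-2$, we assign this entry to the descending part. The profile itself is not changed.
\item[(ii)] If (i) does not apply and $b_i=\dots=b_j=v$ is a maximal run of equal entries in the ascending part, with $i<j$,
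we replace $b_i$ by $v-1$ and $b_j$ by $v+1$.
\end{enumerate}
Rule (ii) keeps the ascending part non-decreasing. It is carried out by the moves
\[
 (v,v,v,\dots,v)\to(v-1,v+1,v,\dots,v)\to\dots\to(v-1,v,\dots,v,v+1),
\]
in which the entry $v+1$ travels to the right.
Since (i) does not apply, the left neighbour of the run lies in $[v-2,v+1]$ and the right one lies in $[v-1,v+2]$.
Hence all these sequences are profiles.

Rule (i) decreases $l$, and rule (ii) increases the sum of squares over a period.
As there are only finitely many profiles, the procedure stops, and then $b_1,\dots,b_l$ are distinct.
With $H\eqdef\max_n\abs{p_n}$, the ascending part has at most $2H+1$ entries and the descending part at most $H+1$.
Thus $d-1\leq3H+2$. The descending part contains $0$.
\end{proof}

\begin{example}
Let $d=7$ and write $\bar v$ for $-v$. One run of the procedure is
\begin{multline*}
 (00000\mid0)\to(\bar10001\mid0)\to(\bar1\bar1011\mid0)\to(\bar20011\mid0)=(0011\mid0\bar2)\\
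 \to(0002\mid0\bar2)=(000\mid20\bar2)\to(\bar101\mid20\bar2).
\end{multline*}
The last profile rises with slope $1$ on two thirds of its period and falls with slope $2$ on the remaining third.
This shape explains the constant $1/3$.
\end{example}

\begin{lemma}\label{lem:real}
Let $s$ be a bounded carry sequence and let $G\eqdef G(s)$.
\begin{enumerate}
\item For all $(t,k),(t',k')\in\Lambda$,
\[
 \abs{W(t,k)-W(t',k')}\leq\abs{t-t'}+G\sqrt{(k-k')^2+\abs{t-t'}}.
\]
\item Put $\omega(h)\eqdef\sup_{(t,k)\in\Lambda}\abs{W(t,k+2h)-W(t,k)}$.
Then $2G\leq\omega(h)/h+2(h-1)$ for all integers $h\geq1$.
\item If $d\geq13$, then $G\leq1.49\lfloor d/2\rfloor+0.25$ and $G\leq d/2+O(d^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t'=t+\lambda$ with $\lambda\geq0$, and let $S$ be a sum of $\lambda$ independent random signs.
Iterating~\eqref{eq:heat} gives $\abs{W(t,k)-\E W(t',k+S)}\leq\lambda$. Moreover,
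\[
 \E\abs{W(t',k+S)-W(t',k')}\leq G\,\E\abs{k+S-k'}\leq G\sqrt{(k-k')^2+\lambda}.
\]

(2) Apply \eqref{eq:heat} at $(t,k)$ and at $(t,k+2h)$, and pair the two outer successors and the two inner ones.
This yields $2\omega(h)\leq\omega(h+1)+\omega(h-1)+4$.
So $\omega(h)+2h^2$ is convex for $h\geq0$. It vanishes at $0$, whence $\omega(1)+2\leq\omega(h)/h+2h$. Finally, $\omega(1)=2G$.

(3) Take $h\eqdef\lfloor d/2\rfloor$, so that $2h-(d-1)\in\{0,1\}$.
By \eqref{eq:period} and (1), we have $\omega(h)\leq d+1+G\sqrt{d+2}$. Since $d\leq2h+1$, part (2) gives
\[
 G\bigl(2h-\sqrt{2h+3}\bigr)\leq2h^2+2.
\]
The second claim follows. For the first one, note that $\sqrt{2h+3}\leq0.65h$ when $h\geq6$.
\end{proof}

Every $x\in\DD$ gives rise to a bounded real carry sequence, as follows.
Let $s$ be a terminating carry sequence with $\win_0=x$ and with $c_n=0$ for $n<0$.
For $n\leq0$, the term $s_n$ is a linear combination of the $(-n)$th powers of the eigenvalues of $M$.
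Hence there is a real $\gamma$ such that
\begin{equation}\label{eq:tilde}
 \tilde s_n\eqdef s_n-\gamma\beta^{-n}
\end{equation}
is bounded on $\Z$. The sequences $\tilde s$ and $s$ have the same digits.

\begin{proof}[Proof of Theorem~\ref{thm:RSZ}]
The cases $d=2$, $d=3$ and $4\leq d\leq12$ are covered by \cite{MH}, \cite{RSZ} and \cite[Theorem~3.1]{BPT}, as quoted in the introduction.
Let $d\geq13$, let $x\in\DD$ satisfy $\Sigma(x)=0$, and take $s$ and $\tilde s$ as in~\eqref{eq:tilde}.
Since $s_{-1}=\Sigma(x)+c_{-1}=0$, we have $\abs\gamma\beta\leq\|\tilde s\|$.
Thus $\abs{s_n}\leq(1+\beta^{-d-1})\|\tilde s\|\leq1.002\|\tilde s\|$ for $n\geq d$.
Now Lemma~\ref{lem:carry}(3), \eqref{eq:sG} and Lemma~\ref{lem:real}(3) give
\[
 \abs{x_a}\leq1.002\bigl(1.49\lfloor d/2\rfloor+1.25\bigr)+2\leq1.5\lfloor d/2\rfloor+3.3<d.
\]
As $x_a$ is an integer, Lemma~\ref{lem:carry}(2) shows that $C_a(d)\leq d-1$.
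\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
We have $2\Delta_a(d)=\sup_{x\in\DD}\delta_a(x)$.
The form $\delta_a$ vanishes on the eigenvector for $\beta$, so $\delta_a\circ M^n$ tends to zero exponentially.
In particular $\Delta_a(d)$ is finite, and we may assume that $d\geq13$.
Note also that $\beta^{-a-1}=2^{-a-1}+O(\beta^{-d})$.

For $x\in\DD$, take $\tilde s$ as in~\eqref{eq:tilde}.
Then $\delta_a(x)=\delta_a(\tilde\win_0)$ and $\abs{\Sigma(\tilde\win_0)}=\abs{\tilde s_{-1}}\leq\|\tilde s\|\leq d/2+O(d^{1/2})$.
The upper bound follows from Lemma~\ref{lem:carry}(3) applied to $\tilde s$.

For the lower bound, put $s_n\eqdef H-2\operatorname{dist}(n,a+(d-1)\Z)$, where the real number $H$ makes the sum over a period zero.
Then $H\geq d/2-1$. The digits of $s$ are $c_n=s_n-s_{n+1}\in\{0,\pm2\}$.
By~\eqref{eq:window}, the vector $\win_0-M^n\win_n$ lies in $\DD$ for every $n\geq0$. Letting $n\to\infty$, we obtain
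\[
 2\Delta_a(d)\geq\delta_a(\win_0)=H-\beta^{-a-1}s_0\geq(1-\beta^{-a-1})H.\qedhere
\]
\end{proof}

It remains to replace $d/2$ by $d/3$ for bounded terminating sequences.
We do so by maximizing a function of two points of $\Lambda$.
This is the method of doubling the variables, familiar from elliptic and parabolic equations~\cite{IL,AC}.
Integrality enters through comparison with integer-valued quadratic polynomials;
integer-valued test functions play a similar part in the theory of sandpiles~\cite{PS}.

Let $j\in\Z$. We say that $F\colon\Lambda\to\R$ has \emph{type $j$} if, for some $\sigma\in\R$, the function
\[
 f(t,k)\eqdef F(t,k)+\sigma k+\tfrac12(j-1)t
\]
is integer-valued and satisfies~\eqref{eq:heat} in place of $W$.
We then put $Q\eqdef\sigma+\frac12+\Z$ and
\[
 F^{e,q}(t,k)\eqdef F(t,k)+\tfrac12(j+e)k^2-\tfrac12et+qk
 \qquad\text{for }e\in\{0,1\},\ q\in Q.
\]

\begin{lemma}\label{lem:climb}
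Let $F$ have type $j$, let $e\in\{0,1\}$ and let $q\in Q$.
Every $P\in\Lambda$ has a successor $P'$ with $F^{e,q}(P')\geq F^{e,q}(P)$.
\end{lemma}

\begin{proof}
The function $F^{e,q}-f=\frac12(j+e)(k^2-t)+\frac12t+(q-\sigma)k$ is integer-valued on $\Lambda$.
Its values at the two successors of $P$ add up to twice its value at $P$, plus $1$.
So the values of $F^{e,q}$ at the two successors add up to at least $2F^{e,q}(P)-1$, and all three values are integers.
\end{proof}

\begin{lemma}\label{lem:select}
Let $Z$ be a finite set with functions $\eta\colon Z\to\Z$ and $J\colon Z\to\R$, and let $Q$ be a coset of $\Z$ in $\R$.
Say that $z\in Z$ \emph{serves} $q\in Q$ if $J(z)+q\eta(z)\geq0$, and suppose that every $q\in Q$ is served.
Then there is a probability distribution on $Z$ for which
\begin{equation}\label{eq:select}
 \E\eta=0\qquad\text{and}\qquad\E J\geq-\tfrac12\E\abs\eta.
\end{equation}
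Its support is either one point or two points $z_-,z_+$ with $\eta(z_-)<0<\eta(z_+)$.
Any two points with these signs can be used, provided that $z_-$ serves some $q$ and $z_+$ serves $q+1$.
\end{lemma}

\begin{proof}
Given such $z_-,z_+$ and $q$, choose their probabilities so that $\E\eta=0$.
Both points satisfy $J+(q+\frac12)\eta+\frac12\abs\eta\geq0$, and taking expectations gives~\eqref{eq:select}.

If a point with $\eta=0$ serves some $q$, we can use that point alone.
Otherwise, choose for each $q$ a point $z_q$ that serves it.
Since $Z$ is finite, $\eta(z_q)$ is positive for $q$ near $+\infty$ and negative for $q$ near $-\infty$.
Hence $\eta(z_q)<0<\eta(z_{q+1})$ for some $q$.
\end{proof}

In the next two proofs, $m\geq2$ is an integer and
\begin{equation}\label{eq:param}
 \kappa\eqdef\tfrac23+\tfrac1m,\qquad K\eqdef2m^2,\qquad T\eqdef250K^4.
\end{equation}

\begin{lemma}\label{lem:pinned}
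Let $F_1,F_2$ have types $j_1,j_2$ with $j_1+j_2=2$, and let $F_1(0,0)=F_2(0,0)=0$. Suppose that
\begin{equation}\label{eq:touch}
 F_1(t_1,k_1)+F_2(t_2,k_2)\leq-\tfrac\kappa2(k_1+k_2)^2+\tfrac13\abs{t_1-t_2}
\end{equation}
for all $(t_1,k_1),(t_2,k_2)\in\Lambda$ with $\abs{k_1},\abs{k_2}\leq3K$ and $\abs{t_1-t_2}\leq T$.
Then for every even $t\geq0$ there are random even integers $X_1,X_2\in[-K,K]$ of mean zero such that
\begin{equation}\label{eq:pinned}
 \E F_1(t,X_1)+\E F_2(t,X_2)\geq-2K^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu\in\{1,2\}$. By the definition of type, the mean of $F_\nu(1,-1)$ and $F_\nu(1,1)$ is at least $-\frac12(j_\nu+1)$.
By~\eqref{eq:touch}, it is at most $\frac13-\frac\kappa2<0$. So $j_\nu\geq0$, and therefore $j_1,j_2\in\{0,1,2\}$.

\emph{Step 1: narrow times.}
Let $Q_\nu$ be the coset attached to $F_\nu$.
Call an even time $t$ \emph{$R$-narrow} for $F_\nu$ if for every $q\in Q_\nu$ there is an even $k\in[-R,R]$ with $F_\nu^{0,q}(t,k)\geq0$.
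If $t$ is $K$-narrow for $F_\nu$, we apply Lemma~\ref{lem:select} with $\eta(k)=k$ and $J(k)=F_\nu(t,k)+\frac12j_\nu k^2$.
We get a random even integer $X_\nu\in[-K,K]$ of mean zero, with at most two values, such that
\begin{equation}\label{eq:X}
 \E F_\nu(t,X_\nu)\geq-\tfrac12j_\nu\E X_\nu^2-\tfrac12\E\abs{X_\nu}.
\end{equation}
Each value of $X_\nu$ has probability at least $1/K$. If \eqref{eq:X} holds for both $\nu$, then \eqref{eq:pinned} follows.

It is therefore enough to prove that every even $t\geq0$ is $(K-2)$-narrow for both functions.
This is true for $t=0$. Suppose that it fails, and let $t$ be the first even time at which it does.
By Lemma~\ref{lem:climb}, used twice, $t$ is $K$-narrow for both functions. So $X_1$ and $X_2$ exist; we take them independent.

We may arrange that one of them has a value of modulus $K$.
Indeed, for some $\nu$ there is a $q_0\in Q_\nu$ that is served by no $k$ with $\abs k<K$.
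Say that it is served by $K$; the case of $-K$ is symmetric.
Then no $k\in[0,K)$ serves any $q\leq q_0$.
Let $q+1\leq q_0$ be the least element of $Q_\nu$ served by $K$.
Then $q$ is served by a negative $k$, and Lemma~\ref{lem:select} allows us to use the values $k$ and $K$.

\emph{Step 2: spreading a point.}
Let $k$ be a value of $X_\nu$, and let $A,B\in[1,2K]$ be integers.
We claim that there is a random point $(t+\theta,k+\eta)\in\Lambda$ with two values, such that $0\leq\theta\leq T$, $\eta\in\{-B,A\}$, $\E\eta=0$ and
\begin{equation}\label{eq:spread}
 \E F_\nu(t+\theta,k+\eta)\geq F_\nu(t,k)-\tfrac12(j_\nu+1)\E\eta^2-\tfrac12\E\abs\eta+\tfrac12\E\theta.
\end{equation}

For each $q\in Q_\nu$, Lemma~\ref{lem:climb} provides a path of successors from $(t,k)$ along which $F_\nu^{1,q}$ does not decrease.
Stop it at the first point $(t+\theta,k+\eta)$ with $\eta\in\{-B,A\}$ or $\theta=T$.
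There we have $J+(q+(j_\nu+1)k)\eta\geq0$, where
\[
 J\eqdef F_\nu(t+\theta,k+\eta)-F_\nu(t,k)+\tfrac12(j_\nu+1)\eta^2-\tfrac12\theta.
\]
The number $q+(j_\nu+1)k$ runs through $Q_\nu$, so Lemma~\ref{lem:select} applies to the set of stopping points.
It gives a random stopping point with $\E\eta=0$ that satisfies~\eqref{eq:spread}.
This point has at most two values, each of probability at least $1/(4K)$.

To finish the claim we exclude $\theta=T$.
Take the points $(t,X_1)$ and $(t,X_2)$ and, on the event $X_\nu=k$, replace the $\nu$th of them by an independent copy of the random stopping point.
This event has probability $\pi\geq1/K$.
Taking expectations in~\eqref{eq:touch} and using \eqref{eq:pinned} and \eqref{eq:spread}, we find
\[
 -2K^2-7K^2+\tfrac12\pi\E\theta\leq\tfrac13\pi\E\theta.
\]
Hence $\E\theta\leq54K^3$, and each value of $\theta$ is at most $216K^4<T$.

\emph{Step 3: the contradiction.}
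Put $\rho_\nu\eqdef0,\frac12,2$ for $j_\nu=0,1,2$, respectively. In each of the three cases,
\begin{equation}\label{eq:twothirds}
 j_\nu+(3-j_\nu)\rho_\nu^2\leq\tfrac23(1+\rho_\nu)^2.
\end{equation}
The variable $\rho_2X_2$ either is identically zero or has two integer values $-B<0<A$ in $[-2K,2K]$.
In the first case we put $\theta_1\eqdef0$.
In the second case we apply Step~2 to $F_1$ at each value of $X_1$.
There is only one distribution of mean zero on $\{-B,A\}$, so $\eta$ is distributed as $\rho_2X_2$.
We let $\theta_1$ be the time $\theta$ that belongs to $k=X_1$ and $\eta=\rho_2X_2$.
We define $\theta_2$ in the same way, with the indices exchanged.

Now take expectations in~\eqref{eq:touch} at the points
\[
 (t+\theta_1,\,X_1+\rho_2X_2)\qquad\text{and}\qquad(t+\theta_2,\,X_2+\rho_1X_1),
\]
and write $Y_\nu\eqdef(1+\rho_\nu)X_\nu$.
By \eqref{eq:X}, \eqref{eq:spread} and $j_1+j_2=2$, the left-hand side is at least
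\[
 -\frac12\sum_{\nu=1}^2\Bigl(\bigl(j_\nu+(3-j_\nu)\rho_\nu^2\bigr)\E X_\nu^2+\E\abs{Y_\nu}\Bigr)+\frac12\E(\theta_1+\theta_2).
\]
Since $Y_1,Y_2$ are independent and of mean zero, the right-hand side is at most
$-\frac\kappa2(\E Y_1^2+\E Y_2^2)+\frac13\E(\theta_1+\theta_2)$.
Together with~\eqref{eq:twothirds}, this gives
\begin{equation}\label{eq:contra}
 \sum_{\nu=1}^2\Bigl(\frac1m\E Y_\nu^2-\E\abs{Y_\nu}\Bigr)\leq0.
\end{equation}
Each summand is at least $-m/4$.
By Step~1, one of the $Y_\nu$ has, up to sign, two values $y\geq K$ and $-y'\leq-2$.
For it, $\E Y_\nu^2=yy'$ and $\E\abs{Y_\nu}=2yy'/(y+y')\leq2y'$, so its summand is at least $y'(K/m-2)\geq4m-4$.
As $4m-4>m/4$, this contradicts~\eqref{eq:contra}.
\end{proof}

\begin{lemma}\label{lem:third}
For all sufficiently large $d$, every bounded terminating carry sequence $s$ satisfies $\|s\|\leq d/3+O(d^{6/7})$.
\end{lemma}

\begin{proof}
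Take $m\eqdef\lceil d^{1/7}\rceil$ in~\eqref{eq:param}. By Lemma~\ref{lem:real}(3), $G(s)\leq d$.
For points $P_1=(t_1,k_1)$ and $P_2=(t_2,k_2)$ of $\Lambda$, write $r\eqdef k_1-k_2$ and $\lambda\eqdef t_1-t_2$.
On the pairs with $0\leq r\leq d-1$ we define
\[
 \Phi(P_1,P_2)\eqdef W(P_1)-W(P_2)-\frac\kappa2\,r(d-1-r)-\frac{\lambda^2}{12T}.
\]
This function is bounded above by Lemma~\ref{lem:real}(1), and its values are rational with bounded denominators.
So it attains its maximum at some pair $(P_1,P_2)$, which we fix. We claim that
\begin{equation}\label{eq:Phi}
 \Phi(P_1,P_2)\leq O(d^{12/7}).
\end{equation}

Suppose first that $r<6K$ or $r>d-1-6K$.
We use Lemma~\ref{lem:real}(1), in the latter case after translating $P_1$ as in~\eqref{eq:period}. This gives
\begin{align*}
 \Phi(P_1,P_2)&\leq\abs\lambda+d+1+d\bigl(6K+\sqrt{d+1}+\sqrt{\abs\lambda}\bigr)-\frac{\lambda^2}{12T}\\
 &\leq O\bigl(T+dK+d^{3/2}+d^{4/3}T^{1/3}\bigr),
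\end{align*}
and \eqref{eq:Phi} follows from $K=O(d^{2/7})$ and $T=O(d^{8/7})$.

Suppose now that $6K\leq r\leq d-1-6K$.
Put $\sigma\eqdef\frac\kappa2(d-1-2r)$, and choose $i\in\Z$ with $\abs{\frac\lambda{6T}-\frac i2}\leq\frac14$. The functions
\begin{align*}
 F_1(t,k)&\eqdef W(t_1+t,\,k_1+k)-W(P_1)-\sigma k-\tfrac12it,\\
 F_2(t,k)&\eqdef W(P_2)-W(t_2+t,\,k_2-k)-\sigma k+\tfrac12it
\end{align*}
vanish at the origin and have types $1+i$ and $1-i$.
For $\abs k,\abs{k'}\leq3K$, the maximality of $\Phi(P_1,P_2)$ says that
\[
 F_1(t,k)+F_2(t',k')\leq-\frac\kappa2(k+k')^2+\Bigl(\frac\lambda{6T}-\frac i2\Bigr)(t-t')+\frac{(t-t')^2}{12T}.
\]
If $\abs{t-t'}\leq T$, the last two terms add up to at most $(\frac14+\frac1{12})\abs{t-t'}$. So Lemma~\ref{lem:pinned} applies.
Since $s$ is terminating, we can choose an even $t$ so large that $W(t_1+t,k_1+k)$ and $W(t_2+t,k_2-k)$ vanish for all even $k\in[-K,K]$.
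For this $t$, the left-hand side of~\eqref{eq:pinned} equals $W(P_2)-W(P_1)$.
Therefore $\Phi(P_1,P_2)\leq W(P_1)-W(P_2)\leq2K^2$, which completes the proof of~\eqref{eq:Phi}.

Let $h\eqdef\lceil d^{6/7}\rceil$; for large $d$ we have $2h\leq d-1$.
We apply the bound~\eqref{eq:Phi}, for both $s$ and $-s$, to the pairs with $\lambda=0$ and $r=2h$.
It gives $\omega(h)\leq\kappa hd+O(d^{12/7})$. By Lemma~\ref{lem:real}(2),
\[
 2G(s)\leq\kappa d+O(d^{6/7})=\tfrac23d+O(d^{6/7}),
\]
and we conclude by~\eqref{eq:sG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:letter}]
We may assume that $d$ is large.

\emph{Upper bound.}
Let $x\in\DD$ satisfy $\Sigma(x)=0$.
Prolong one of the four prefixes that define $x$, letter by letter, choosing it so that $\ell\cdot x$ moves towards zero.
Each letter changes this quantity by an amount between $1/\beta$ and $1$.
So there is a factor $y$ such that $x'\eqdef x\pm\Psi(y)$ lies in $\DD$ and $\abs{\ell\cdot x'}\leq1$.

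Let $s$ be a terminating carry sequence with $\win_0=x'$.
By~\eqref{eq:window}, $\ell\cdot\win_n=\beta\,\ell\cdot\win_{n+1}+c_n$.
We can therefore choose the digits $c_{-1},c_{-2},\dotsc$ in turn so that $\abs{\ell\cdot\win_n}\leq1$ for all $n\leq0$.
The other eigenvalues of $M$ have modulus less than $1$, so \eqref{eq:window} shows that $s$ is bounded.
By Lemma~\ref{lem:third}, $\|s\|\leq d/3+O(d^{6/7})$.

We have $\pm\abs y=\Sigma(\win_0)=s_{-1}-c_{-1}$, hence $\abs y\leq\|s\|+2\leq2^{d-1}$.
Lemmas~\ref{lem:short} and~\ref{lem:carry}(3) now give
\[
 \abs{x_a}\leq\abs[\big]{s_a-2^{-a-1}\Sigma(\win_0)}+5\leq\bigl(1-2^{-a-1}\bigr)\|s\|+7.
\]
By Lemma~\ref{lem:carry}(2), this is the required upper bound for $C_a(d)$.

\emph{Lower bound.}
Let $p$ be the profile of Lemma~\ref{lem:tall}, and put $H\eqdef\max_n\abs{p_n}$.
Then $d/3-1\leq H\leq d$, the second inequality because $p$ has a zero entry.
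By Lemma~\ref{lem:reach}, there is a window $x'\in\DD$ of $p$ or of $-p$ with $x'_a=H$.
The entries $x'_1,\dots,x'_{d-1}$ form a period, so $\Sigma(x')=x'_0\in[-H,H]$.
Prolonging one of the four prefixes by a factor of length $\abs{x'_0}$, we obtain $x\in\DD$ with $\Sigma(x)=0$.
By Lemma~\ref{lem:short},
\[
 C_a(d)\geq x_a\geq H-2^{-a-1}x'_0-5\geq\bigl(1-2^{-a-1}\bigr)\frac d3-6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:letter}. The lower bound is trivial for $d\leq3$.
For $d\geq4$, take the profile $p$ of Lemma~\ref{lem:tall} and an index $h$ with $p_h=0$.
By Lemma~\ref{lem:reach}, the vector $x\eqdef(p_h,\dots,p_{h+d-1})$ lies in $\DD$.
It satisfies $\Sigma(x)=p_h=0$ and contains every value of $p$. So $C(d)\geq d/3-1$ by Lemma~\ref{lem:carry}(2).
\end{proof}

\section{Open Problems}\label{sect:problems}

\begin{problem}
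We have not tried to optimize the exponent $6/7$, and our arguments do not give the exact value of $C(d)$.
Is $C(d)-d/3$ bounded?
\end{problem}

\begin{problem}
Fix $b\geq2$ and consider the substitution $i\mapsto0^b(i+1)$ for $i<d-1$, $(d-1)\mapsto0^b$.
How does the balance constant of its fixed point grow with $d$?
\end{problem}

\begin{problem}
What is the least balance constant of an Arnoux--Rauzy word on $d$ letters? Does it tend to infinity with $d$?
\end{problem}

\end{document}
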